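\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Asymptotically tight minimum colored degree condition for rainbow trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an edge-colored graph in which every vertex is incident to at least $d$ colors. In 2005, Chen and Li showed that $G$ has a rainbow path of length about $2d/3$, and conjectured that the correct length is $d-O(1)$. We show that $G$ contains a rainbow copy of \emph{every tree} with at most $(1-o(1))d$ edges. This is asymptotically best possible, and it requires no assumption on the coloring or on the order of $G$. We also show that the directed analog is false, even for paths in properly colored oriented graphs.
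\end{abstract}

\section{Introduction}

Throughout, $(G,c)$ is a finite simple graph $G$ with an arbitrary coloring $c$ of its edges. A subgraph is \textit{rainbow} if no color appears on it twice. The \textit{colored degree} $d^c(v)$ counts the different colors seen at a vertex $v$, and $\delta^c(G)$ is the smallest colored degree. A graph of minimum degree $d$ contains every tree with $d$ edges. In this paper, we prove an asymptotically tight rainbow version of this fact.

A central problem in the area is to decide which rainbow structures are forced by a lower bound on $\delta^c(G)$. For instance, Czygrinow and Yuan \cite{CY} proved that in a graph of large order $n$ with $\delta^c(G)\geq n/2$, any two vertices are joined by a rainbow path. They also noted that rainbow spanning trees cannot be forced by any non-trivial bound. It is therefore natural to ask which rainbow trees are forced by the condition $\delta^c(G)\geq d$.

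Each embedded edge uses up both a vertex and a color, so the greedy algorithm only gives trees with about $d/2$ edges. We know of no asymptotically better bound for general trees. For paths, Broersma, Li, Woeginger, and Zhang \cite{BLWZ} obtained length $\lceil (d+1)/2\rceil$. Chen and Li improved this to $\lceil 3d/5\rceil+1$ for $d\ge 8$ in \cite{CL1}, and then to the following bound.

\begin{theorem}[\cite{CL2}]\label{thm-CL}
If $\delta^c(G)\geq d\geq 7$, then $G$ has a rainbow path of length at least $\lceil 2d/3\rceil+1$.
\end{theorem}

They conjectured that there is always a rainbow path of length $d-O(1)$; see \cite{CL1,DSS}. No tree with more than $d$ edges can be guaranteed.

\begin{example}\label{ex}
A properly colored $K_{d+1}$ has $\delta^c=d$ and contains no tree with $d+1$ edges. A union of $d$ edge-disjoint perfect matchings, each in its own color, has $\delta^c=d$ and contains no rainbow subgraph with $d+1$ edges.
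\end{example}

Much more is known when both the graph and the coloring are restricted. For properly colored complete graphs, Alon, Pokrovskiy, and Sudakov \cite{APS} found rainbow paths of length $(1-o(1))d$, and Bowtell, Montgomery, M\"uyesser, and Pokrovskiy \cite{BMMP} recently obtained length $d-1$ for large $d$. Buci\'c, Frederickson, M\"uyesser, Pokrovskiy, and Yepremyan \cite{BFMPY} found rainbow paths of length $(1-o(1))d$ in properly colored $d$-regular graphs, and Wilson \cite{W} did the same in properly colored $d$-regular digraphs. For general trees, the closest result is due to Montgomery, Pokrovskiy, and Sudakov \cite{MPS}, who used it to prove Ringel's conjecture asymptotically. It states that if $k$ is fixed and each color appears at most $k$ times at each vertex of $K_n$, then every tree with $(1-o(1))n/k$ edges has a rainbow copy.

We show that the colored degree alone is enough, for all trees and all host graphs.

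\begin{theorem}\label{main}
For every $\epsilon>0$ there exists $d_0$ such that the following holds for every integer $d\geq d_0$. If $\delta^c(G)\geq d$ and $T$ is a tree with at most $(1-\epsilon)d$ edges, then $(G,c)$ contains a rainbow copy of $T$. Moreover, the image of any one vertex of $T$ can be prescribed.
\end{theorem}

To prove Theorem \ref{main}, we grow $T$ at random along the arcs of an auxiliary digraph. Two things can stop this. First, we may reach a vertex with many arcs back into the embedded tree. Since $G$ can be arbitrarily large, this cannot be excluded by a union bound. We show that almost all such arcs go to ancestors of the vertex, and we use one of them to rebuild part of the tree in reverse, in the spirit of P\'osa's rotations \cite{Posa}. This can happen only a bounded number of times. Second, further growth may be forced through a set of $O(d)$ vertices. In that case we cut the rest of $T$ into small pieces, embed them with a hypergraph matching theorem, and join them by short paths.

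Two special cases are the asymptotic form of the conjecture of Chen and Li, and the theorem from \cite{MPS}, in which $k$ may now grow with $n$.

\begin{cor}
If $\delta^c(G)\geq d$, then every vertex of $G$ starts a rainbow path of length $(1-o(1))d$. If $k=o(n)$ and each color appears at most $k$ times at each vertex of $K_n$, then every tree with at most $(1-o(1))n/k$ edges has a rainbow copy.
\end{cor}
\begin{proof}
Apply Theorem \ref{main}. In the second statement, $\delta^c(K_n)\geq (n-1)/k$.
\end{proof}

The proof traverses some arcs backwards, and this cannot be avoided. A digraph is \textit{properly colored} if arcs with a common head or a common tail have distinct colors. In contrast with Theorem \ref{main} and with Wilson's theorem, we have the following.

\begin{theorem}\label{thm-dir}
There exists $\gamma>0$ such that, for every sufficiently large $d$, some properly colored oriented graph of minimum out-degree at least $d$ has no rainbow directed path of length at least $(1-\gamma)d$.
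\end{theorem}

Section \ref{prem-section} fixes the notation and Section \ref{match-section} contains the matching lemmas. The two parts of the embedding are carried out in Sections \ref{non-section} and \ref{trap-section}, and are combined in Section \ref{main-section}. Theorem \ref{thm-dir} is proved in Section \ref{dir-section}.

\section{Preliminaries}\label{prem-section}

We write $a\ll b$ when $a$ is positive and sufficiently small in terms of $b$. The length of a path or walk is its number of edges. An arc $uv$ has \textit{tail} $u$ and \textit{head} $v$. Vertices and colors are regarded as different objects, and both are called \textit{resources}. An arc \textit{meets} a set $Z$ of resources if its head or its color is in $Z$, and \textit{avoids} $Z$ otherwise.

Until the end of Section \ref{main-section}, we fix $(G,c)$ with $\delta^c(G)\geq d$. As in \cite{CY}, we encode the colored degree in a digraph.

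\begin{defn}
Let $D$ be obtained by selecting, for every $v\in V(G)$, exactly $d$ edges at $v$ with distinct colors and directing them away from $v$. Arcs keep their colors. An edge selected at both ends gives two opposite arcs.
\end{defn}

The arcs leaving a vertex have distinct heads and distinct colors. This gives the next fact, which we use without further mention.

\begin{fact}
At most $|Z|$ arcs leaving a given vertex meet a set $Z$. An arc chosen uniformly from $m$ arcs with a common tail meets $Z$ with probability at most $|Z|/m$.
\end{fact}

In a rooted forest, every vertex counts as its own ancestor and descendant. The \textit{height} of a rooted tree is the greatest depth of a vertex. For a rooted forest $F$, let $F_{[q]}$ be the rooted forest induced by the vertices with at least $q$ descendants. A \textit{leaf} has no children, and a \textit{branch vertex} has at least two. Different leaves of $F_{[q]}$ have disjoint sets of descendants in $F$, so we have the following.

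\begin{fact}\label{fact-leaves}
If $|V(F)|\leq d$, then $F_{[q]}$ has at most $d/q$ leaves and at most $d/q$ branch vertices.
\end{fact}

We now describe the configuration that separates the two parts of the proof.

\begin{defn}
A subdigraph of $D$ is an \emph{$(s,k)$-trap} if there is a set $S$ of at most $sd$ vertices such that each of its directed walks of length $k$ contains an arc with head in $S$.
\end{defn}

A \textit{partial embedding} of a rooted tree $T$ is a rainbow embedding $\varphi$ in $G$ of a subtree $T'$ that contains the root. Its \textit{remainder} is the forest $F=T-E(T')$, rooted at the vertices of $T'$.

\begin{defn}\label{def-trapped}
A partial embedding $\varphi$ with remainder $F$ is \emph{$(\eta,s,k)$-trapped} if there are a number $m\geq |E(F)|+\eta d$, a subdigraph $H\subseteq D$ on at most $d^{k+2}$ vertices, including all vertices in the image of $\varphi$, and a set $B\subseteq V(H)$ such that
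\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{0em}
\item every arc of $H$ avoids the resources used by $\varphi$,
\item no arc of $H$ leaves $B$, and $H[B]$ is an $(s,k)$-trap,
\item the root of every component of $F$ of height at least $k$ is mapped into $B$,
\item $d_H^+(v)\geq m$ whenever $v\in B$, or $v$ can be reached from the image of $\varphi$ by a directed walk in $H$ of length less than $k$.
\end{enumerate}
\end{defn}

\section{Matching lemmas}\label{match-section}

A \textit{fractional matching} in a hypergraph is a non-negative weighting of the edges in which the edges containing any one vertex have total weight at most one. The \textit{codegree} of two distinct vertices is the total weight of the edges containing both. We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Kahn}]\label{thm-Kahn}
For all $q$ and $\theta>0$ there is $\zeta>0$ such that the following holds. If a hypergraph with edges of size at most $q$ has a fractional matching of total weight $w$ with all codegrees at most $\zeta$, then it has a matching with at least $(1-\theta)w$ edges.
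\end{theorem}

In our setting a vertex and a color can have large codegree, since a color class may contain a large star. However, these pairs form a bipartite graph. Large codegrees of this kind were treated by Kahn and Kayll \cite{KK}. We give a direct argument, based on a method of merging matchings used by Chakraborti, Christoph, Hunter, Montgomery, and Petrov \cite{CCHMP}.

\begin{lemma}\label{lem-local}
For all $\theta,\tau\in(0,1)$ there is $\Delta$ such that the following holds. Let $y$ be a fractional matching of a bipartite graph with $y(e)\geq\tau$ for every edge $e$. Then there is a random matching $\mathcal M$, determined by independent random variables attached to the edges, such that
\[(1-\theta)y(e)\leq \Pr(e\in\mathcal M)\leq y(e)\]
for every $e$, and the event $e\in\mathcal M$ depends only on variables within distance $\Delta$ of $e$.
\end{lemma}
\begin{proof}
Choose an integer $b$ with $2^{-b}\leq\theta\tau/2$, and replace each edge $e$ by $\lfloor 2^by(e)\rfloor\geq(1-\theta/2)2^by(e)$ parallel copies. By K\"onig's theorem, the copies can be split into $2^b$ matchings. We merge these in pairs, in $b$ rounds, until one matching remains.

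To merge two matchings, first delete each of their edges independently with probability $\theta/(4b)$. The remaining edges form paths and cycles. Discard the components with more than $\Lambda$ edges. In every other component, toss a fair coin to decide which of the two matchings keeps its edges. If $\Lambda=\Lambda(\theta,b)$ is large, a given edge lies in a discarded component with probability at most $\theta/(4b)$. Hence, given the earlier rounds, it is kept with probability between $(1-\theta/(2b))/2$ and $1/2$.

Each copy therefore reaches the final matching with probability between $(1-\theta/2)2^{-b}$ and $2^{-b}$. At most one copy of $e$ does so, which gives the stated bounds. Finally, attach a coin to each copy in each round, and let a component use the coin of its first edge in a fixed order. Then each round only looks a distance of at most $\Lambda+2$, and we can take $\Delta=b(\Lambda+2)$.
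\end{proof}

\begin{lemma}\label{lem-match}
Let $1/d\ll \eta,1/q,1/C$, where $\eta<1$. Let $A_1,A_2$ be disjoint finite sets and let $|I|\leq d$. For $i\in I$, let $\mu_i$ be a probability distribution on non-empty matchings between $A_1$ and $A_2$ with at most $q$ edges. Suppose that for all $i$ and all distinct $u,v\in A_1\cup A_2$,
\begin{enumerate}[label=(\alph*)]
\setlength\itemsep{0em}
\item $\sum_{j\in I}\mu_j(u\text{ is covered})\leq 1-\eta$,
\item $\mu_i(u\text{ is covered})\leq C/d$,
\item $\mu_i(u\text{ and }v\text{ are covered by different edges})\leq C/d^2$.
\end{enumerate}
Then there are pairwise vertex-disjoint matchings $M_i$, $i\in I$, with $\mu_i(M_i)>0$.
\end{lemma}
\begin{proof}
We first reduce to an approximate statement. Put each vertex in a set $X$ independently with probability $p:=\eta/(8q)$. By (b), we can greedily find at least $d/(2qC)$ disjoint matchings in the support of $\mu_i$. By Chernoff bounds, $X$ can be chosen so that, for every $i$, at least $p^{2q}d/(4qC)$ of these lie inside $X$, and $\sum_{u\in X}\mu_i(u\text{ is covered})\leq\eta/2$. Condition each $\mu_i$ on being disjoint from $X$. Then (a)--(c) hold with $\eta/2$ and $2C$.

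Choose $\theta\in(0,1/2)$ with $14q\theta<p^{2q}/(4qC)$. It suffices to find $M_i$ for all but $7\theta d$ indices using the conditioned distributions, because the remaining indices can then be served greedily inside $X$.

For a pair $e\in A_1\times A_2$, let $y(e):=\sum_i\mu_i(e\in M)$. Then $\sum_e y(e)\leq qd$. By the pigeonhole principle, applied to $\lceil q/\theta\rceil$ consecutive gaps in a rapidly decreasing sequence of constants, there are $\zeta,\tau$ with $1/d\ll\zeta\ll\tau\ll\theta,\eta,1/q$ such that
\begin{equation}\label{eq-gap}
\sum_{e:\ \zeta<y(e)\leq\tau}y(e)\leq\theta d.
\end{equation}
Call $e$ \textit{heavy} if $y(e)>\tau$. The heavy pairs form a bipartite graph with at most $qd/\tau$ edges and maximum degree at most $1/\tau$. Let $\mathcal M$ be the random matching in this graph given by Lemma \ref{lem-local}.

An \textit{atom} is a heavy pair, a vertex, or an index from $I$. A heavy pair \textit{survives} if it is in $\mathcal M$, a vertex survives if $\mathcal M$ does not cover it, and an index always survives. Two atoms are \textit{close} if they are equal or their survival depends on a common random variable. Each atom is close to at most $K=K(\theta,\tau)$ atoms, and at most $3qd/\tau$ atoms are close to an atom other than themselves.

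For each $i$ and $M$, form a hyperedge $f$ of weight $\mu(f):=\mu_i(M)$. It consists of $i$, the heavy edges of $M$, and the endpoints of the other edges of $M$. Discard $f$ if $M$ has an edge counted in (\ref{eq-gap}). By (b) and (c), all codegrees are now at most $\zeta+2C/d\leq 2\zeta$. Next discard the hyperedges containing two distinct close atoms. Their weight is at most $2\zeta K\cdot 3qd/\tau\leq\theta d$. The total weight that remains is at least $|I|-2\theta d$.

For an atom $a$, let $\lambda_a$ be the total weight of the remaining hyperedges containing it, and let $\pi_a$ be its survival probability. For a heavy pair, $\pi_a\geq(1-\theta)y(a)$. For a vertex, (a) gives $\pi_a\geq\lambda_a+\eta/2$. Thus, for every atom,
\begin{equation}\label{eq-pi}
\pi_a\geq\tau/2\qquad\text{and}\qquad\lambda_a\leq(1+2\theta)\pi_a.
\end{equation}
Let $\xi_a:=1/\pi_a$ if $a$ survives and $\xi_a:=0$ otherwise. Give $f$ the new weight $w(f):=\mu(f)\prod_{a\in f}\xi_a$. By independence, $\E(w(f))=\mu(f)$. The new weight at $a$ is at most $W_a/\pi_a$, where
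\[W_a:=\sum_{f\ni a}\mu(f)\prod_{a'\in f\setminus\{a\}}\xi_{a'}.\]
We have $\E(W_a)=\lambda_a$. The terms for $f$ and $f'$ are independent unless an atom of $f\setminus\{a\}$ is close to an atom of $f'\setminus\{a\}$. The codegree bound therefore gives
\[\operatorname{Var}(W_a)\leq(2/\tau)^{4q}\cdot 2qK\cdot 2\zeta\cdot\lambda_a.\]
By (\ref{eq-pi}), the amount by which the new weight at $a$ exceeds $1+3\theta$ is at most
\[\frac{\max\{0,W_a-\lambda_a-\theta\pi_a\}}{\pi_a}\leq\frac{(W_a-\lambda_a)^2}{\theta\pi_a^2}.\]
Since $\sum_a\lambda_a\leq(2q+1)d$ and $\zeta\ll\tau$, the expected sum of these excesses is at most $\theta d$.

Fix an outcome in which the total new weight minus the total excess is at least $|I|-3\theta d$. Decrease weights to remove the excesses, and divide by $1+3\theta$. The result is a fractional matching on the surviving atoms, of weight at least $|I|-6\theta d$, with codegrees at most $2\zeta(2/\tau)^{2q+1}$. Theorem \ref{thm-Kahn} gives at least $|I|-7\theta d$ disjoint hyperedges. Distinct surviving atoms share no vertex of $A_1\cup A_2$, so the corresponding matchings are vertex-disjoint.
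\end{proof}

\section{The Non-trapped Case}\label{non-section}

In this section we grow the tree until it is trapped.

\begin{lemma}\label{lem-grow}
Let $1/d\ll 1/k\ll 1/s\ll\eta\ll\epsilon$. Let $T$ be a rooted tree with at most $(1-\epsilon)d$ edges, and let $v_0\in V(G)$. Then $T$ has an $(\eta,s,k)$-trapped partial embedding that maps the root to $v_0$.
\end{lemma}

Throughout the section, let
\[g:=\eta d,\qquad L:=\lfloor\eta^2d/2\rfloor,\qquad N:=\lceil 3/\eta^3\rceil,\qquad M:=2^{N+1},\qquad r:=\lceil s/\eta\rceil.\]
Split $\{0,\dots,d-1\}$ into at most $N$ intervals of size at most $\eta L$, called \textit{cells}. A vertex $t$ of $T_{[g]}$ is \textit{eligible} if $T_{[g]}$ has a descending path $t=a_0,a_1,\dots,a_L$ in which each of $a_0,\dots,a_{L-1}$ has exactly one child in $T_{[g]}$. By Fact \ref{fact-leaves}, at most $2Ld/g\leq g$ vertices of $T_{[g]}$ are not eligible.

\subsection{The process}

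We maintain three objects.

The first is a rooted tree $\Gamma$ that stores the history. Its vertices are called \textit{records} and are never deleted. Each record $x$ has an image $\bar x\in V(G)$, and the root record $x_0$ has image $v_0$. If $x$ has parent $x'$, then $\bar x'\bar x$ is an arc of $D$, and we call its color the color of $x$.

The second is a \textit{list} $(t_0,x_0),\dots,(t_\ell,x_\ell)$. Here $t_0$ is the root of $T$, every other $t_i$ is listed after its parent, the $x_i$ are records, and $t_i\mapsto\bar x_i$ is a partial embedding. Let $U$ be the set of resources it uses. Each entry is either \textit{forward} or belongs to a \textit{block}. A block consists of $L$ entries $p+1,\dots,p+L$ following a forward entry $p$, called its \textit{anchor}. A cell is \textit{marked} if it contains the anchor of a block in the current list. Initially, the list has only the forward entry $(t_0,x_0)$.

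The third is a \textit{load} on each vertex of $G$, initially zero. Let $S$ be the set of vertices of load at least $M/s$.

An \textit{extension} of a listed record $x$ is a rainbow directed path in $D$ of length at most $k$ that starts at $\bar x$, and whose arcs avoid $U$ as well as the images and colors of the $L$ nearest ancestors of $x$ in $\Gamma$ (all ancestors, if there are fewer). The \textit{trivial} extension has length zero. A \textit{continuation} of an extension is an extension obtained from it by adding one arc at the end. Let $\sigma(Q)$ be the number of arcs of $Q$ with head in $S$. By downward induction on the length, call an extension $Q$ \textit{good} if $\sigma(Q)\leq r$ and either $Q$ has length $k$ or $Q$ has at least $g$ good continuations. Call a vertex \textit{crowded} if at least $6g$ of the arcs leaving it have head in $U$ and color outside $U$.

The process repeatedly performs the first applicable step below. All choices that are not declared random are made by a fixed rule.

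\medskip\noindent\textit{Rollback.} Suppose that an extension of a listed record ends at a crowded vertex. Add it to $\Gamma$ as a path below that record. Let $z$ be the record at its end, and let $z_1=z,z_2,\dots$ be the ancestors of $z$ in order. Look for an index $p$ such that
\begin{enumerate}[label=(R\arabic*)]
\setlength\itemsep{0em}
\item entry $p$ is forward, $t_p$ is eligible, and the cell of $p$ is not marked,
\item $x_p$ is an ancestor of $z$ at distance at least $L$,
\item $\bar z\bar x_p$ is an arc of $D$ whose color is not in $U$ and is not the color of any of $z_1,\dots,z_L$.
\end{enumerate}
If there is no such $p$, the process ends and \textit{fails}. Otherwise, let $t_p,a_1,\dots,a_L$ be the path witnessing eligibility. Delete all entries after $p$ and append the block $(a_1,z_1),\dots,(a_L,z_L)$.

\medskip\noindent\textit{Run.} Suppose that for some entry $(t,x)$ the trivial extension of $x$ is good and $T$ has a descending path $t,a_1,\dots,a_k$ with $a_1$ unlisted. Starting from the trivial extension, choose a good continuation uniformly at random $k$ times. Here $S$, extensions, and goodness refer to the state at the start of the run. The $i$th choice creates a new record below the previous one, which is listed with $a_i$ as a forward entry. At each choice, increase the load of every vertex by the conditional probability that it is chosen.

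\medskip\noindent\textit{Stop.} If neither step applies, the process ends and \textit{succeeds}.

\medskip
Forward entries are appended only when their records are created. Together with the definition of an extension, this gives the following.

\begin{fact}\label{fact-history}
\begin{enumerate}[label=(\alph*)]
\setlength\itemsep{0em}
\item Any $L$ consecutive records on a descending path of $\Gamma$ have distinct images and distinct colors.
\item If entry $p$ is forward, then entries $0,\dots,p$ have not changed since $x_p$ was created. Every record created after $x_p$ has an image and a color that these entries do not use.
\end{enumerate}
\end{fact}

By (R2), the records $z_1,\dots,z_L$ in a rollback were created after $x_p$. Hence Fact \ref{fact-history} and (R3) show that the new list is again a partial embedding. A run clearly preserves this property too.

\begin{fact}\label{fact-finite}
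The process ends after at most $2^N$ attempted rollbacks, and creates at most $Md$ non-root records. In particular, $|S|\leq sd$ at all times.
\end{fact}
\begin{proof}
A rollback marks a previously unmarked cell and does not change the marks of earlier cells. A run changes no marks. Thus each completed rollback increases the indicator vector of the marked cells lexicographically, and there are fewer than $2^N$ of them. Any sequence of consecutive runs creates at most $d$ records, and an attempted rollback creates at most $k$. The total is at most $2^N(d+k)\leq Md$. The total load equals the number of random choices, so it is also at most $Md$.
\end{proof}

\subsection{The process can succeed}

The next lemma shows that a record can have many arcs to other records only if most of them are its ancestors.

\begin{lemma}\label{lem-private}
With positive probability the following holds. For every record $z$, at most $2g$ records that are not ancestors of $z$ have their image in $N_D^+(\bar z)$.
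\end{lemma}
\begin{proof}
Number the non-root records $1,2,\dots$ in order of creation. Call a record \textit{ordinary} if it is created in a run and its image is outside the set $S$ of that run. At most $Mk$ records are created outside runs, and there are at most $Md/k$ runs. Hence at most $Mk+rMd/k\leq g$ non-root records are not ordinary.

Fix $I\subseteq[Md]$ and a directed walk $W$ of length $|I|$ in $D$, from $v_0$ to some vertex $v$. A \textit{hit} is an ordinary record whose number is outside $I$ and whose image is in $N_D^+(v)$. Let $\mathcal E(I,W)$ be the event that the records with numbers in $I$ exist, their images are the successive heads of $W$, and there are at least $g$ hits.

For a record $i$ created in a run, let $p_i$ be the probability that it is a hit, given the past. A random choice selects any given vertex with probability at most $1/g$. A vertex contributes to the $p_i$ only during runs that start while its load is less than $M/s$. Therefore, in every outcome,
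\begin{equation}\label{eq-hits}
\sum_i p_i\leq d\left(\frac Ms+\frac kg\right)\leq\frac{2Md}{s}.
\end{equation}
Define a factor $\psi_i$ for each $i\in[Md]$. If record $i$ does not exist or is not created in a run, let $\psi_i:=1$. Otherwise, for $i\in I$, let $\psi_i:=g$ if the record has the image prescribed by $W$, and $\psi_i:=0$ if not. For $i\notin I$, let $\psi_i:=se^{-sp_i}$ if the record is a hit, and $\psi_i:=e^{-sp_i}$ if not.

Each factor has conditional expectation at most one, so $\E(\prod_i\psi_i)\leq1$. By (\ref{eq-hits}), on $\mathcal E(I,W)$ the product is at least $g^{|I|-Mk}s^ge^{-2Md}$. There are $d^{|I|}$ choices of $W$ for each $I$, so Markov's inequality gives
\[\sum_{I,W}\Pr(\mathcal E(I,W))\leq g^{Mk}\left(\frac{2e^2}{\eta}\right)^{Md}s^{-\eta d}<1.\]
The last inequality holds because $M$ depends only on $\eta$, and $1/s\ll\eta$.

Consider an outcome in which none of these events occurs. Given $z$, take $I$ and $W$ from the path in $\Gamma$ between the root and $z$. Then fewer than $g$ ordinary non-ancestors of $z$ have their image in $N_D^+(\bar z)$, and the lemma follows.
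\end{proof}

\begin{lemma}\label{lem-success}
In an outcome as in Lemma \ref{lem-private}, the process succeeds.
\end{lemma}
\begin{proof}
Consider the list at any moment. Let $A(i)$ be the set of indices $j$ such that $x_j$ is an ancestor of $x_i$ in $\Gamma$. Then $A(0)=\{0\}$. If $i>0$ is forward and $t_{i'}$ is the parent of $t_i$, then $x_{i'}$ is the parent of $x_i$, and so
\begin{equation}\label{eq-A1}
A(i)=A(i')\cup\{i\}.
\end{equation}
If $i$ is in the block with anchor $p$, then
\begin{equation}\label{eq-A2}
A(i)=A(p)\cup\{i,i+1,\dots,p+L\}.
\end{equation}
To verify (\ref{eq-A2}), we must check that the records strictly between $x_p$ and $x_{p+L}$ in $\Gamma$ are not listed. They were created after $x_p$ and before the block was formed. The records in entries $0,\dots,p$ were created no later than $x_p$. Each entry after $p+L$ is forward, or its record descends from that of a forward entry after $p+L$. In either case its record was created after the block was formed. This proves (\ref{eq-A2}).

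Apply (\ref{eq-A1}) and (\ref{eq-A2}) along the path in $T$ from $t_i$ up to the root. If the first vertex of a block that this path visits is not the last vertex of the block, then by the definition of eligibility it is the lowest vertex of $T_{[g]}$ on the path. This happens for at most one block. Since there are at most $d/L$ blocks, $A(i)$ contains at most $L+d/L$ entries from blocks. For every forward entry $j\in A(i)$, the vertex $t_j$ is an ancestor of $t_i$, so at most $g$ of these entries have $t_j\notin T_{[g]}$. At most $g$ further entries are not eligible, and the marked cells contain at most $(d/L)\eta L=g$ indices. Thus at most $3g+L+d/L$ indices in $A(i)$ violate (R1).

Now suppose a rollback is attempted with an extension of $x_i$. There are at least $6g$ indices $p$ such that $\bar z\bar x_p$ is an arc with color outside $U$. All but at most $2g$ of them are in $A(i)$. Among those, at most $L$ violate (R2) and at most $L$ violate (R3). Since $5g+3L+d/L<6g$, a suitable $p$ exists. Hence the process does not fail, and it ends by Fact \ref{fact-finite}.
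\end{proof}

It remains to find the trap. We do so by counting visits to $S$; a similar argument is used by Wilson \cite{W} to find a dense subdigraph of a regular digraph.

\begin{proof}[Proof of Lemma \ref{lem-grow}]
Consider the final state of a successful process. Let $\varphi$ be its partial embedding, with $\ell$ edges and remainder $F$. Put $m:=d-\ell-9g$. Since $\eta\ll\epsilon$, we have $m\geq|E(F)|+\eta d$. No extension ends at a crowded vertex. Hence every extension of length less than $k$ has at least
\[d-\ell-6g-2L-2k\geq m+2g\]
continuations.

Let $\mathcal Q$ be the set of extensions $Q$ with $\sigma(Q)\leq r$ that are not good. They all have length less than $k$. If $Q\in\mathcal Q$ and $\sigma(Q)<r$, then at least $m+g$ continuations of $Q$ are in $\mathcal Q$. Let $B_i$ be the set of last vertices of the extensions $Q\in\mathcal Q$ with $\sigma(Q)\leq i$. As $B_0\subseteq\dots\subseteq B_r$, there is $i<r$ with
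\[|S\cap(B_{i+1}\setminus B_i)|\leq|S|/r\leq g.\]
Fix this $i$ and let $B:=B_i$.

Let $V(H)$ be the set of last vertices of all extensions, so that $|V(H)|\leq d^{k+2}$. For $v\in B$, choose a longest $Q_v\in\mathcal Q$ that ends at $v$ and has $\sigma(Q_v)\leq i$. Put $vw$ in $H$ if $Q_vw\in\mathcal Q$ and $w\in B$. For $v\in V(H)\setminus B$, choose a shortest extension $Q_v$ that ends at $v$, and put $vw$ in $H$ if $Q_vw$ is an extension.

We check Definition \ref{def-trapped}. Part (i) is immediate. Suppose $v\in B$ and $Q_vw\in\mathcal Q$. If $w\in S$, then $w\in B_{i+1}$. If $w\notin S$, then $w\in B$ and $Q_w$ is longer than $Q_v$. It follows that $d_H^+(v)\geq m$, and that every walk of length $k$ in $H[B]$ has a head in $S$. This proves (ii), as well as (iv) for vertices of $B$.

If a walk of length $j<k$ from the image of $\varphi$ ends at $v\notin B$, then it never enters $B$, so $Q_v$ has length at most $j$. This gives the rest of (iv). Finally, no run is possible. Hence the trivial extension at the root of any component of $F$ of height at least $k$ is not good, and that root is mapped into $B_0\subseteq B$. This is (iii).
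\end{proof}

\section{The Trapped Case}\label{trap-section}

We now show that a trapped partial embedding can be completed.

\subsection{Links}

In a trap, two random walks often end at the same vertex. If they arrive in different colors, they can be joined there, as at the rainbow links of \cite{CY}. If they tend to arrive in the same color, we instead reserve that color together with the vertex.

\begin{defn}
Let $H$ be an $(s,k)$-trap. A \emph{port} is a triple $(y,\alpha,j)$, where $y$ and $\alpha$ are the head and the color of an arc of $H$, and $1\leq j\leq 2k+1$. It \emph{avoids} $Z$ if $y,\alpha\notin Z$. A vertex $x$ is \emph{$\delta$-linked} to this port if, for every set $Z$ of at most $\delta d$ resources, the underlying graph of $H$ has a rainbow $x,y$-path of length $j$ that uses no element of $Z\setminus\{x,y,\alpha\}$, and whose vertices other than $x$ are heads of arcs of $H$.
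\end{defn}

\begin{lemma}\label{lem-link}
Let $1/d\ll\delta\ll\beta,1/s,1/k$. Let $H$ be an $(s,k)$-trap in which every vertex has out-degree exactly $m_1\geq\beta d$. Then there is a set $\Omega$ of at most $d/\delta$ ports with the following property. For every $x\in V(H)$ and every set $Z$ of at most $\delta d$ resources, $x$ is $\delta$-linked to at least $\delta d$ ports of $\Omega$ that avoid $Z$.
\end{lemma}
\begin{proof}
Implicit constants in this proof depend only on $\beta,s,k$. A random walk chooses each arc uniformly among the arcs leaving its current vertex. Let $S$ be as in the definition of a trap. For each $x$ there is $j(x)\in\{2,\dots,k+1\}$ such that the random walk of length $j(x)$ from $x$ ends in $S$ with probability at least $1/k$. Let $f_x(v)$ be the probability that this walk ends at $v$, and let $f_x(v,\alpha)$ be the probability that it does so with an arc of color $\alpha$. Then
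\begin{equation}\label{eq-f}
f_x(v)\leq 1/m_1\qquad\text{and}\qquad\sum_v f_x(v,\alpha)\leq 1/m_1.
\end{equation}

Let $\kappa:=1/(2k^2s)$. Call $x$ and $z$ \textit{similar} if $j(x)=j(z)$ and $\sum_vf_x(v)f_z(v)\geq\kappa/d$. By the Cauchy--Schwarz inequality on $S$, every vertex is similar to itself. Likewise, if $z_1,\dots,z_n$ have the same value of $j$ and no two are similar, then
\[\frac{2\kappa n^2}{d}\leq\sum_v\Big(\sum_{i=1}^nf_{z_i}(v)\Big)^2\leq\frac n{m_1}+\frac{\kappa n^2}{d},\]
so $n\leq1/(\kappa\beta)$. Fix a maximal set of pairwise non-similar vertices and call them \textit{centers}. There are $O(1)$ centers, and every vertex is similar to one of them.

For each center $z$, put the following ports in $\Omega$: all $(v,\alpha,j(z))$ with $f_z(v,\alpha)\geq\kappa/(8d)$, and all $(y,c(zy),2j(z)-1)$ with $y\in N_H^+(z)$. Then $|\Omega|=O(d)$, and by (\ref{eq-f}) each resource occurs in $O(1)$ ports of $\Omega$. It therefore suffices to show that each $x$ is $\delta$-linked to at least $\kappa\beta^2d/4-O(1)$ ports of $\Omega$.

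Let $z$ be a center similar to $x$, and let $j:=j(x)$. Independent random walks of length $j$ from $x$ and $z$ end at the same vertex with probability at least $\kappa/d$. Hence one of the following cases holds.

\medskip\noindent\textit{Case 1.} With probability at least $\kappa/(2d)$, the walks end at the same vertex in the same color.

That is, $\sum_{v,\alpha}f_x(v,\alpha)f_z(v,\alpha)\geq\kappa/(2d)$. The terms in which some factor is less than $\kappa/(8d)$ contribute at most $\kappa/(4d)$, and each term is at most $1/m_1^2$. So both factors are at least $\kappa/(8d)$ for at least $\kappa\beta^2d/4$ pairs $(v,\alpha)$.

Fix such a pair with $v\neq x$, and let $|Z|\leq\delta d$. The probability that the first $j-1$ steps from $x$ repeat a vertex or a color, or meet $Z\cup\{v,\alpha\}$, is $O(\delta)$. Given these steps, the last step goes to $v$ with probability at most $1/m_1$. Since $O(\delta/d)<\kappa/(8d)$, some walk ending at $v$ in color $\alpha$ has none of these defects. Thus $x$ is $\delta$-linked to $(v,\alpha,j)$.

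\medskip\noindent\textit{Case 2.} With probability at least $\kappa/(2d)$, the walks end at the same vertex in different colors.

Given that the walk from $z$ starts with the arc $zy$, this event has probability at most $1/m_1$. Hence it has conditional probability at least $\kappa/(4d)$ for at least $\kappa\beta^2d/4$ vertices $y\in N_H^+(z)$.

Fix such a $y\neq x$, and let $|Z|\leq\delta d$. Consider independent walks of length $j$ from $x$ and of length $j-1\geq1$ from $y$. A \textit{defect} is a step that meets $Z\cup\{x,y\}$, or a pair of steps, other than the pair of last steps, with the same head or the same color. There are $O(1)$ possible defects, and each has probability $O(\delta)$. Each involves at most one of the two last steps. Exposing another last step at the very end, we see that the probability of having this defect and a common final vertex is $O(\delta/d)$. So some pair of walks without defects ends at the same vertex in different colors. Their union is a rainbow $x,y$-path of length $2j-1$, and $x$ is $\delta$-linked to $(y,c(zy),2j-1)$.
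\end{proof}

\subsection{Completing the embedding}

\begin{lemma}\label{lem-complete}
Let $1/d\ll\eta,1/s,1/k$, where $\eta<1$, and let $T$ be a rooted tree with at most $d$ vertices. Every $(\eta,s,k)$-trapped partial embedding of $T$ extends to a rainbow embedding of $T$.
\end{lemma}
\begin{proof}
Let $F,H,B,m$ be as in Definition \ref{def-trapped}, and note that $\eta d\leq m\leq d$. Put $h:=2k+1$ and choose constants
\[1/d\ll 1/C\ll 1/q\ll 1/J\ll\delta\ll\eta,1/s,1/k,\]
with $q$ and $J$ integers. All new vertices and colors will be heads and colors of arcs of $H$, so they cannot conflict with the given partial embedding.

\medskip\noindent\textit{Step 1. Setting resources aside.}
Put each vertex and each color of $H$ in a set $R$ independently with probability $\eta/8$. Let
\[m_0:=\lceil m-\eta d/2\rceil\qquad\text{and}\qquad m_1:=\lceil\eta^3d/100\rceil.\]
Since $|V(H)|\leq d^{k+2}$, Chernoff bounds allow us to fix $R$ so that every vertex of out-degree at least $m$ in $H$ has at least $m_0$ outgoing arcs that avoid $R$, and at least $m_1$ outgoing arcs with both head and color in $R$. Keeping exactly these numbers of arcs at each such vertex gives spanning subdigraphs $H_0$ and $H_1$ of $H$, respectively. Apply Lemma \ref{lem-link} to the trap $H_1[B]$ to obtain $\Omega$.

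\medskip\noindent\textit{Step 2. Cutting the forest.}
The \textit{bush} of $t\in F_{[q]}$ is the set of vertices of $F$ whose nearest ancestor in $F_{[q]}$ is $t$. Given a residue $\rho$ modulo $J$, a \textit{junction} is a descending path $a_0\dots a_h$ in $F_{[q]}$ such that the depth of $a_0$ is congruent to $\rho$, and each of $a_0,\dots,a_{h-1}$ has exactly one child in $F_{[q]}$. We call $a_0$ its \textit{top}. Junctions are vertex-disjoint, and they occur only in components whose roots are mapped into $B$.

Let $F'$ be obtained from $F$ by deleting the bushes of the internal vertices of all junctions. A given vertex is deleted for at most $h$ residues, so we can fix $\rho$ for which at most $hd/J$ vertices are deleted. In particular, there are at most $hd/J$ junctions. The roots of $F'$ are the roots of $F$ and the last vertices of the junctions.

Let $K:=V(F'_{[q]})$. Any maximal descending path in $F'_{[q]}$ from a given vertex reaches, within $2J$ steps, a leaf of $F'_{[q]}$ or a branch vertex of $F_{[q]}$, as otherwise it would contain a junction. By Fact \ref{fact-leaves}, $|K|\leq(2J+1)2d/q$. Remove $K$ and the roots from $F'$, and call the remaining components \textit{pieces}. Each piece has fewer than $q$ vertices and hangs from a vertex of $K$ or a root of $F'$.

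The pieces will be embedded in $H_0$, and everything else with resources from $R$. Let $Z$ denote the set of elements of $R$ that have been used or reserved so far. We will reserve one port for each junction, so at all times
\begin{equation}\label{eq-Z}
|Z|\leq 3(|K|+2hd/J)\leq\delta d<m_1.
\end{equation}
To embed a vertex \textit{greedily} means to follow an arc of $H_1$ that avoids $Z$ from the image of its parent. Components of $F$ rooted in $B$ will stay in $B$. The other components have height less than $k$ and will follow the directions of the arcs. Hence every image has out-degree $m_0$ in $H_0$ and $m_1$ in $H_1$, and by (\ref{eq-Z}) greedy steps are always possible.

\medskip\noindent\textit{Step 3. Choosing the ports.}
Go through $F$ from the roots downwards. Embed the vertices of $K$ that are not roots of $F'$ greedily. If the top of a junction is in $K$ or is a root, embed the rest of that junction greedily as well.

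Now suppose we reach a piece $P$, so the vertex from which it hangs is already embedded. We do not embed $P$ yet. Consider the random map of $P$ that, from the top down, follows a uniformly random arc of $H_0$ from the image of each parent. The chosen arcs have distinct heads and distinct colors with probability $1-o(1)$. Let $\nu_P$ be the distribution of the map conditioned on this event. For distinct resources $u,v$,
\begin{equation}\label{eq-nu}
\nu_P(u\text{ is used})\leq(1+o(1))\frac{|V(P)|}{m_0},\qquad
\nu_P(u,v\text{ are used by different arcs})\leq\frac{2q^2}{m_0^2},
\end{equation}
where an arc uses its head and its color.

Suppose $P$ contains the tops of $b\leq q$ junctions. Consider the following experiment. Sample $\phi$ from $\nu_P$. For these junctions in turn, choose a port uniformly among the ports of $\Omega$ to which the image of the top is $\delta$-linked, and which avoid $Z$ and the resources of the earlier ports. Let $\omega$ be the resulting $b$-tuple. By Lemma \ref{lem-link},
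\[\Pr(\omega\mid\phi)\leq(\delta d)^{-b}.\]
Call a tuple \textit{likely} if its probability is at least $(\eta/8)(\delta/d)^b$. Since $|\Omega|\leq d/\delta$, the tuple is likely with probability at least $1-\eta/8$.

We now choose $\omega$ from its marginal distribution, conditioned on being likely. Let $\mu_P$ be the conditional distribution of $\phi$ given this $\omega$. By Bayes' formula and the law of total probability, for every map $\phi$,
\begin{equation}\label{eq-mu}
\mu_P(\phi)\leq\frac{8}{\eta\delta^{2q}}\,\nu_P(\phi)\qquad\text{and}\qquad
\E(\mu_P(\phi)\mid\text{earlier choices})\leq\frac{\nu_P(\phi)}{1-\eta/8}.
\end{equation}
Add the resources of all ports in $\omega$ to $Z$. For a junction $a_0\dots a_h$ with port $(y,\alpha,j)$, map $a_j$ to $y$ and embed $a_{j+1},\dots,a_h$ greedily. The procedure can then continue below $a_h$.

\medskip\noindent\textit{Step 4. Embedding the pieces.}
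We have $\sum_P|V(P)|\leq m-\eta d\leq(1-\eta/2)m_0$. Fix a resource $u$. By (\ref{eq-nu}) and (\ref{eq-mu}), each term of $\sum_P\mu_P(u\text{ is used})$ is at most $C/d$, and the conditional expectations of the terms add up to at most $1-\eta/3$. There are at most $d$ terms. By Azuma's inequality, the probability that the sum exceeds $1-\eta/4$ is exponentially small in $d$. The number of resources in $H$ is polynomial in $d$, so we can fix an outcome of Step 3 in which this happens for no $u$.

Associate with a map of a piece the matching formed by the (head, color) pairs of its arcs. The distributions $\mu_P$ then satisfy the hypotheses of Lemma \ref{lem-match}, with $\eta/4$ in place of $\eta$. We obtain maps $\phi_P$ with $\mu_P(\phi_P)>0$ that use pairwise disjoint sets of resources, all outside $R$. Embed the pieces by these maps.

\medskip\noindent\textit{Step 5. Joining the pieces.}
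Consider a junction $a_0\dots a_h$ with top in a piece $P$ and with port $(y,\alpha,j)$. Since $\mu_P(\phi_P)>0$, the vertex $\phi_P(a_0)$ is $\delta$-linked to this port. By (\ref{eq-Z}), we can embed $a_0\dots a_j$ as a rainbow path whose new resources lie in $R$ and, apart from the reserved color $\alpha$, outside $Z$. Do this for one junction after another, updating $Z$ each time. Finally, embed the remaining vertices of the deleted bushes greedily. This completes a rainbow embedding of $T$.
\end{proof}

\section{Proof of the Main Theorem}\label{main-section}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $1/d_0\ll1/k\ll1/s\ll\eta\ll\epsilon$, and let $d\geq d_0$. Root $T$ at the vertex whose image is prescribed, and note that $|V(T)|\leq d$. By Lemma \ref{lem-grow}, there is an $(\eta,s,k)$-trapped partial embedding of $T$ that maps the root to the prescribed vertex. By Lemma \ref{lem-complete}, it extends to a rainbow embedding of $T$.
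\end{proof}

\section{The Directed Case}\label{dir-section}

The construction uses trees with arcs back to ancestors, a familiar source of digraphs with large minimum out-degree (see, for example, \cite{DMMS}). Here the back arcs are placed according to the colors seen recently, and on two different scales. The notation of this section is independent of the previous ones.

\begin{proof}[Proof of Theorem \ref{thm-dir}]
Let $M:=32\cdot64^7$. By increasing $d$ by a bounded amount, we may assume that $d=7N$, where $N=M\ell$ and $16$ divides $\ell$.

The vertices are the pairs $(j,x)$, where $j\in[d]$ and $x=x_1\dots x_t$ is a word over $[d]$ with $9N\leq t\leq10N$. A \textit{zone} consists of the vertices with a given $j$ and given first $9N$ letters. We view it as a tree under the prefix order, and omit $j$ when working inside a zone. If $t=10N$, then $(j,x)$ sends \textit{exit arcs} to the $d$ vertices $(j',x_{N+1}\dots x_{10N})$, $j'\in[d]$.

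Suppose $t<10N$. For each $p\in\{2N,3N,\dots,9N\}$ we define two \textit{guards}. The \textit{coarse} guard has scale $\sigma=N$ and protects $A=[d]$. The \textit{fine} guard has scale $\sigma=\ell$. It protects $A=\{x_{p-2N+1},\dots,x_p\}$ if these letters are distinct, and $A=\emptyset$ otherwise. Number the guards $0,\dots,15$. For a given guard, let $t_0$ be the largest multiple of $\sigma$ not exceeding $t$, and let
\[X:=A\setminus\{x_{p+1},\dots,x_{t_0}\},\qquad Y:=A\setminus\{x_{p+1},\dots,x_t\}.\]
The guard \textit{fires} at $x$ if the letters $x_i$ with $p+N<i\leq t$ are distinct and $0<|Y|\leq|X|/64$. In that case
\begin{equation}\label{eq-fire}
t-t_0\geq 63|X|/64\qquad\text{and}\qquad 64\leq|X|\leq2\sigma.
\end{equation}
If guard number $a$ fires, add \textit{back arcs} from $x$ to its prefixes of lengths $t_0+a+16i$, for $0\leq i<|Y|$. These lengths are less than $t_0+|X|/4<t-1$, and different guards use different lengths. For each $\alpha\in[d]$ that is not in the set $Y$ of any firing guard, add a \textit{tree arc} of color $\alpha$ from $x$ to $x\alpha$. Give each back arc and each exit arc its own new color. The result is a properly colored oriented graph of minimum out-degree at least $d$.

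Let $P$ be a rainbow directed path starting at a vertex $u$ of a zone $Z$. An exit arc leads to the root of a zone, and from then on all ancestors of the current vertex have been visited. So all back arcs of $P$ precede its first exit arc, and their heads are successively shorter prefixes of $u$. Write $P=P'P''$, where $P'$ ends with the last back arc, or is trivial if there is none. Then $P'$ is a sequence of \textit{excursions}, each consisting of tree arcs followed by one back arc.

We first claim that $P$ has at most two back arcs with a given guard and a given $t_0$. Their heads are prefixes of $u$ of length at least $t_0$, so they all have the same set $X$. After the first of them, every excursion starts at a word of length less than $t_0+|X|/4$. If it ends with another such arc, it uses at least $|X|-|X|/4-|X|/64>|X|/2$ colors from $X$. This can happen only once, which proves the claim. Thus $P$ has at most $32M$ back arcs. It has at most $7N$ tree arcs, and hence at most eight exit arcs. It remains to show that $P$ misses a fixed positive fraction of the colors in $[d]$.

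Let $A_Z:=\{u_{7N+1},\dots,u_{9N}\}$. Follow the two guards with $p=9N$ along $P''$, decreasing $p$ by $N$ at each exit arc. Every tree arc is preceded by at most seven exit arcs, so $p\geq2N$ whenever a tree arc is taken. The coarse guard protects $[d]$, and if $|A_Z|=2N$ the fine guard protects $A_Z$ throughout. Before the first exit arc, at most $N$ letters follow position $p$, so at least $N$ protected colors have not appeared after that position. The distinctness condition for firing always holds, because $P''$ is rainbow. Hence, in each subsequent period of $\sigma$ tree arcs, $|Y|$ cannot fall below $\lfloor|X|/64\rfloor$. There are at most $7N/\sigma$ periods, and so
\begin{enumerate}[label=(\alph*)]
\setlength\itemsep{0em}
\item $P''$ misses at least $N/64^7=32\ell$ colors of $[d]$,
\item if $|A_Z|=2N$, then $P''$ misses at least $\lfloor N/64^{7M}\rfloor$ colors of $A_Z$.
\end{enumerate}

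\noindent\textit{Case 1.} All back arcs of $P$ come from fine guards.

An excursion ends at a prefix of its first vertex, so all its words have lengths in $[t_0,t_0+\ell)$, where $t_0$ belongs to its back arc. Thus all back arcs have the same $t_0$. By the claim there are at most $16$ of them, and $P'$ has at most $16\ell$ tree arcs. By (a), $P$ misses at least $16\ell$ colors of $[d]$.

\medskip\noindent\textit{Case 2.} Some back arc of $P$ comes from a coarse guard.

For this guard $t_0=9N$ and $|X|\leq2N$, so $p\leq4N$. Hence $u_{5N+1},\dots,u_{9N}$ are distinct, and $|A_Z|=2N$. At any vertex of $Z$, a guard with $p\geq7N$ now has $|X|\geq5N$ if it is coarse and $|X|\geq N$ if it is fine. By (\ref{eq-fire}) it does not fire. So whenever a guard fires at $x\in Z$, it has $p\leq 6N$, and the letters $x_{7N+1},\dots,x_t$ are distinct. Consequently, no excursion uses a color from $A_Z$. By (b), $P$ misses at least $\lfloor N/64^{7M}\rfloor$ colors of $[d]$.
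\end{proof}

\section{Concluding remarks}

By Example \ref{ex}, the leading constant in Theorem \ref{main} is best possible. The proof gives only a very weak bound on the error term, and it does not settle the exact conjecture of Chen and Li. One can ask for the corresponding statement for all trees.

\begin{question}
Is there a constant $C$ such that every edge-colored graph $G$ contains a rainbow copy of every tree with at most $\delta^c(G)-C$ edges?
\end{question}

For digraphs, even the leading constant is unknown.

\begin{question}
What is the largest $\lambda$ such that every properly colored digraph of minimum out-degree $d$ has a rainbow directed path of length $(\lambda-o(1))d$?
\end{question}

The greedy algorithm gives $\lambda\geq1/2$, and Theorem \ref{thm-dir} gives $\lambda<1$.

\end{document}
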